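# Two solutions or one: a sharp convection threshold for the critical p-Laplace equation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $1<p<N$, $0<\gamma<1$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $X=\mathcal D_0^{1,p}(\mathbb R^N)$ with norm $\|u\|=\|\nabla u\|_p$. Put
$$a=\frac{N-p}{p},\qquad b=\frac a{p-1},\qquad \nu=a+b=\frac{N-p}{p-1}.$$
Then $ap^*=N$, $ap'=\nu$ and $\nu(p^*-1)=N+p'$. For $\lambda>0$ we study
$$-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^{p^*-1}\quad\text{in }\mathbb R^N.\tag{$P_\lambda$}$$
A *solution* is a positive distributional solution in $X\cap C^1(\mathbb R^N)$ that tends to zero at infinity. For $q>0$, the hypothesis is the following.

**$(H_q)$** The function $f$ is continuous on $(0,\infty)\times\mathbb R^N$, and $c_1s^{-\gamma}\le f(s,\zeta)\le c_2(s^{-\gamma}+|\zeta|^q)$ with $c_1,c_2>0$. The weight $w$ is measurable, not a.e. zero, and $0\le w\le C\langle x\rangle^{-l}$ for some $l>N+\gamma\nu$.

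### Previous results

Baldelli and Guarnotta [1] proved that $(P_\lambda)$ has one solution for small $\lambda$, when $q<p-1$ and $w$ satisfies slightly stronger conditions. Their exponent $r$ is $q+1$. The follow-up works I know concern decay (Baldelli–Guarnotta) and existence for the Grushin operator (Baldelli–Malanchini–Secchi).

Without convection, the central theorem for such problems is the existence of a *second* solution. On bounded domains, see Ambrosetti–Brezis–Cerami [2] for concave terms, and Haitao, Hirano–Saccon–Shioji and Giacomoni–Schindler–Takáč [3] for singular terms. These proofs are variational, and convection destroys that structure. For $p=2$ there is also the perturbation theory of Ambrosetti–García Azorero–Peral [4]. It inverts the linearized operator, which is degenerate or singular when $p\ne2$.

I know of no result deciding whether the second solution survives convection. This account and the references are from memory.

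### New results

Let $U=k_{N,p}(1+|x|^{p'})^{-a}$ solve $-\Delta_pU=U^{p^*-1}$. For $z=(\delta,\xi)\in\mathbb H=(0,\infty)\times\mathbb R^N$, set
$$T_zv=\delta^{-a}v\big((\cdot-\xi)/\delta\big),\qquad U_z=T_zU.$$
The functions $U_z$ are the *bubbles*. Define
$$\|u\|_*=\operatorname{ess\,sup}\big(\langle x\rangle^\nu|u|+\langle x\rangle^{\nu+1}|\nabla u|\big),\qquad \mu=\lambda^{1/(p-1+\gamma)},$$
$$q_*=p-\frac{(N-p)(p-\gamma)}{N(p-1)},\qquad q^*=\max\Big\{q_*,\ p-2+\frac{2p}N\Big\}.$$
Note that **$q^*=q_*$ whenever $p\ge2-\gamma$**, in particular for all $p\ge2$.

**Theorem A.** Let $q>0$.

1. Under $(H_q)$, for all small $\lambda$ there is a solution with $\|u\|_*\le C\mu$.
2. If $q<q_*$, then for **every** $f,w$ satisfying $(H_q)$ there are **at least two** solutions for all small $\lambda$. As $\lambda\to0$, the second approaches a compact family of bubbles in $\|\cdot\|_*$.
3. If $q\ge q^*$, there are smooth positive $f,w$ satisfying $(H_q)$ for which there is **exactly one** solution for all small $\lambda$.
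4. The conclusion of part 2 also holds for the model reaction $f=s^{-\gamma}+c|\zeta|^q$, with $c\ge0$ and any $q\le p-1+p/N$, if $w$ is as in $(H_q)$, positive and $C^1$, with $|\nabla w|\le Cw/\langle x\rangle$.

Thus $q_*$ is the exact threshold, endpoint included, for $p\ge2-\gamma$. For the Laplacian, $q_*=\gamma+(4-2\gamma)/N$. If $N\le p^2$, part 2 covers every problem considered in [1]. Uniqueness in part 3 assumes neither symmetry nor an energy bound.

For general $f,w$, one window remains undecided: $\frac{2N}{N+2}<p<2-\gamma$ and $q_*\le q<q^*$.

Multiplicity comes from a general principle, which needs neither a variational structure nor a linearization.

**Theorem B.** Let $g(x,s,\zeta)$ be a Carathéodory function on $\mathbb R^N\times(0,\infty)\times\mathbb R^N$. Suppose there is $\eta>0$ such that, for each $L>1$,
$$|g(x,s,\zeta)|\le C_L\langle x\rangle^{-N-\eta}\quad\text{if}\quad L^{-1}\le\langle x\rangle^\nu s\le L,\quad\langle x\rangle^{\nu+1}|\zeta|\le L.$$
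Define
$$V(z)=\int g(x,U_z,\nabla U_z)\,\delta\nabla_zU_z\,dx\in\mathbb R^{N+1}.$$
Let $\Omega\Subset\mathbb H$ be open, with $V\ne0$ on $\partial\Omega$ and $\deg(V,\Omega,0)\ne0$. Then for all small $|\lambda|$ the equation
$$-\Delta_pu=u^{p^*-1}+\lambda g(x,u,\nabla u)$$
has a solution $u_\lambda$. Moreover, there are $z_\lambda\in\Omega$ with $\|u_\lambda-U_{z_\lambda}\|_*\to0$ and $V(z_\lambda)\to0$ as $\lambda\to0$.

As a second application, Section 6 extends the index-counting theorem of [4] for the scalar curvature equation to every $1<p<N$.

## 2. Preliminaries

We use the following published results.

**(T1)** $U$ is an extremal for Sobolev's inequality (Aubin, Talenti). Every positive solution in $X$ of $-\Delta_pu=u^{p^*-1}$ is a bubble [5].

**(T2)** Bounds for $|v|$ and $|\Delta_pv|$ in a ball give an interior $C^{1,\alpha}$ bound [6].

**(T3)** The map $-\Delta_p:X\to X^*$ is a homeomorphism of class $(S_+)$. That is, $v_n\rightharpoonup v$ and $\limsup\langle-\Delta_pv_n,v_n-v\rangle\le0$ imply $v_n\to v$. The weak comparison principle and the strong maximum principle hold.

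**(T4)** Bounded continuous $(S_+)$ maps on a separable reflexive space have a degree, defined by Galerkin approximation. Nonzero degree gives a zero, and the degree is invariant under affine homotopies without boundary zeros. If the derivative of a $C^1$ functional is such a map, its index is $1$ at a local minimizer that is an isolated critical point [7].

Fix $\eta\in(0,1]$ and set
$$\mathcal R_A=\{F:|F|\le A\langle x\rangle^{-N-\eta}\},\qquad\mathcal S_A=\{v\in X:-\Delta_pv\in\mathcal R_A\}.$$
Functions $F\in\mathcal R_A$ satisfy $F\in L^{(p^*)'}$ and $\langle x\rangle F\in L^{p'}$, because $(N-1)p'>N$. By Rellich's theorem, $v_n\rightharpoonup0$ implies $\int\langle x\rangle^{-N-\eta}|v_n|\to0$. Hence adding a map with values in $\mathcal R_A$ preserves $(S_+)$.

Write $Z=(Z_0,\dots,Z_N)$, where $Z_0v=-av-x\cdot\nabla v$ and $Z_jv=-\partial_jv$. Then $\delta\nabla_zT_zv=T_zZv$.

**Lemma 1.**

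(a) $\mathcal S_A$ is bounded for $\|\cdot\|_*$, and precompact in $X$ and in $C^1_{\rm loc}$.

(b) If $0\ne v\in\mathcal S_A$ and $-\Delta_pv\ge0$, then $v\ge c\langle x\rangle^{-\nu}$ for some $c>0$.

(c) If $v\in\mathcal S_A$ and $F=-\Delta_pv$, then $\int F\,Zv=0$.

(d) If $v_n\in\mathcal S_A$ and $v_n\to U$ in $X$, then $\|v_n-U\|_*\to0$.

*Proof.* (a) Comparison with the radial solution gives
$$|v(x)|\le\int_{|x|}^\infty t^{-\nu-1}\Big(A\int_0^ts^{N-1}\langle s\rangle^{-N-\eta}ds\Big)^{\frac1{p-1}}dt\le C\langle x\rangle^{-\nu}.$$
By (T2), $v$ is bounded in $C^{1,\alpha}(B_2)$, and the functions $R^\nu v(R\,\cdot)$, $R\ge1$, are bounded in $C^{1,\alpha}(\{1\le|x|\le2\})$. This bounds $\|v\|_*$. Precompactness follows from Arzelà–Ascoli and $\langle x\rangle^{-\nu-1}\in L^p$.

(b) We have $v>0$. Compare $v$ with $c|x|^{-\nu}$ outside $B_1$.

(c) The function $\Phi(z)=\int F\,T_zv$ is $C^1$, with $\delta\nabla\Phi=\int F\,T_zZv$. This is clear with a test function in place of $v$. It extends by density, since both integrals are bounded by $C\|v\|$, locally uniformly in $z$. Since $T_z$ is an isometry of $X$, Hölder's inequality gives
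$$\Phi(z)=\langle-\Delta_pv,T_zv\rangle\le\|v\|^p=\Phi(1,0).$$
Thus $\nabla\Phi(1,0)=0$.

(d) Let $0<\varepsilon<1/2$. For large $r$ put
$$\Psi_\pm(r)=\int_r^\infty t^{-\nu-1}\Big[\big((1\pm\varepsilon)\nu k_{N,p}\big)^{p-1}\mp\frac A\eta t^{-\eta}\Big]^{\frac1{p-1}}dt.$$
Then $-\Delta_p\Psi_\pm=\pm Ar^{-N-\eta}$ and $\Psi_\pm/U\to1\pm\varepsilon$. Choose $R$ such that
$$(1-2\varepsilon)U\le\Psi_-<U<\Psi_+\le(1+2\varepsilon)U\quad\text{for }r\ge R.$$
By (a), $v_n\to U$ locally uniformly. So for large $n$ we have $\Psi_-\le v_n\le\Psi_+$ on $\partial B_R$, and hence outside $B_R$. Therefore $v_n/U\to1$ uniformly. Interpolation with the rescaled $C^{1,\alpha}$ bounds gives the weighted convergence of the gradients. ∎

The next observation goes back to Guedda and Véron.

**Lemma 2.** Let $u\le\phi$ be $C^1$ functions on an open set, with continuous distributional $p$-Laplacians. If $\{u=\phi\}$ is nonempty and compact, then $-\Delta_pu\ge-\Delta_p\phi$ at some point of this set.

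*Proof.* Otherwise $-\Delta_pu<-\Delta_p\phi$ on a relatively compact neighbourhood $O$ of the set. For small $\varepsilon>0$, the restriction of $(u-\phi+\varepsilon)_+$ to $O$ is nonzero and compactly supported. Testing with it contradicts the monotonicity of $-\Delta_p$. ∎

## 3. Proof of Theorem B

We turn $U$ into an isolated minimizer of an auxiliary functional, and use the identities of Lemma 1(c) as equations for $z$. Removing Lagrange multipliers by Kazdan–Warner or Pohozaev identities is an idea from the semilinear theory (Chang–Yang, Y. Y. Li, Peng–Wang–Yan). We may assume $\eta\le1$.

**Step 1: the auxiliary functional.** The functions $Z_jU$ are linearly independent, so there are $\psi_0,\dots,\psi_N\in C_c^\infty$ with $\int\psi_iZ_jU=\delta_{ij}$. Set
$$\ell_i(v)=\int\psi_i(v-U),\qquad\hat v=\min\{\max\{v,U/2\},2U\},\qquad\mathsf s=\|U\|^p=\int U^{p^*}.$$
Let $B(x,s)=s^{p^*}$ for $U(x)/2\le s\le2U(x)$, extended on both sides by its tangent lines. By convexity, $B(x,s)\le|s|^{p^*}$.

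The functional $\beta(v)=\mathsf s^{-1}\int B(x,v)$ is $C^1$ on $X$, and $\beta(U)=1$. Take a ball $\mathcal B$ centred at $U$ on whose closure $1/2<\beta<2$ and the matrix $(\int\psi_iZ_jv)$ is invertible. Define there
$$E(v)=\frac1p\|v\|^p-\frac{\mathsf s}{p^*}\log\beta(v)+\frac12|\ell(v)|^2.$$
Its derivative,
$$E'(v)=-\Delta_pv-\beta(v)^{-1}\hat v^{p^*-1}+\sum_i\ell_i(v)\psi_i,$$
is of class $(S_+)$. With $\tau=\|v\|^p/\mathsf s$, Sobolev's inequality gives $\beta(v)\le\tau^{p^*/p}$. Hence
$$E(v)\ge\frac{\mathsf s}p(\tau-\log\tau)\ge\frac{\mathsf s}p=E(U).$$

We claim that $U$ is an isolated critical point. Let $v$ be a critical point close to $U$. By Lemma 1(d), $\|v-U\|_*$ is small, so $\hat v=v$. We have
$$\int v^{p^*-1}Zv=0,\tag{1}$$
because the integrands are $-\operatorname{div}(xv^{p^*})/p^*$ and $-\partial_j(v^{p^*})/p^*$. Lemma 1(c) now gives $\sum_i\ell_i(v)\int\psi_iZv=0$, so $\ell(v)=0$.

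By (T1), $v=tU_z$ with $t^{p^*-p}=\beta(v)=t^{p^*}$. Thus $t=1$, and $z$ is close to $(1,0)$. The map $z\mapsto\ell(U_z)$ vanishes at $(1,0)$ and has the identity as its derivative there. So $z=(1,0)$, proving the claim.

Shrink $\mathcal B$ so that $U$ is the only critical point in $\overline{\mathcal B}$. By (T4), $\deg(E',\mathcal B,0)=1$.

**Step 2: the coupled system.** Let $t=t(v)=\beta(v)^{-1/(p^*-p)}$. Let $\widehat{\nabla v}(y)$ be the projection of $\nabla v(y)$ onto the closed ball with centre $\nabla U(y)$ and radius $\langle y\rangle^{-\nu-1}$. On $\overline{\mathcal B}\times\overline\Omega$ define
$$G(v,z)(y)=t^{1-p}\delta^{N-a}g\big(\xi+\delta y,\ t\delta^{-a}\hat v(y),\ t\delta^{-a-1}\widehat{\nabla v}(y)\big),$$
$$P(v,z)=\int G(v,z)\,Zv.$$

The values of $G$ lie in a fixed $\mathcal R_A$. Also $G$ is continuous into $L^1$: apply dominated convergence in the variable $x=\xi+\delta y$, and then the strong continuity of translations and dilations. By domination, $G$ is continuous into $L^{(p^*)'}$ and $\langle y\rangle G$ is continuous into $L^{p'}$. Hence $P$ is bounded and continuous. A change of variables gives $P(U,z)=V(z)$.

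Consider the affine $(S_+)$ homotopy
$$\mathcal F_s(v,z)=\big(E'(v)-s\lambda G(v,z),\ sP(v,z)+(1-s)V(z)\big),\qquad0\le s\le1.$$
By Lemma 1(a), any sequence of zeros with $\lambda\to0$ has a convergent subsequence. Its limit satisfies $E'(v)=0$, so $v=U$, and then $V(z)=0$. Thus for small $|\lambda|$ there are no zeros on $\partial(\mathcal B\times\Omega)$. The product formula for the Galerkin approximations gives
$$\deg(\mathcal F_1,\mathcal B\times\Omega,0)=\deg(E',\mathcal B,0)\deg(V,\Omega,0)\ne0.$$

**Step 3: removing the modifications.** Let $(v,z)=(v_\lambda,z_\lambda)$ be a zero of $\mathcal F_1$. By Step 2 and Lemma 1(d), $\|v-U\|_*\to0$ and $V(z)\to0$. So both truncations are inactive for small $|\lambda|$, and
$$-\Delta_pv=\beta(v)^{-1}v^{p^*-1}+\lambda G(v,z)-\sum_i\ell_i(v)\psi_i.$$
Lemma 1(c), identity (1) and $P(v,z)=0$ give $\ell(v)=0$. By scaling, $u_\lambda=t(v)T_zv$ is the required solution. ∎

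## 4. Existence: parts 1, 2 and 4 of Theorem A

Take $\eta=\min\{1,l-N-\gamma\nu\}$.

### 4.1 The small solution

By Lemma 1, the solution in $X$ of $-\Delta_p\phi=w\langle x\rangle^{\gamma\nu}$ is comparable to $\langle x\rangle^{-\nu}$. A small multiple $\underline v$ of $\phi$ therefore satisfies $-\Delta_p\underline v\le c_1w\underline v^{-\gamma}$. Put
$$\mathcal N(v)=\mu^\gamma wf\big(\mu\max\{v,\underline v\},\mu\nabla v\big)+\mu^{p^*-p}v_+^{p^*-1}.$$
On the closed convex set $\mathcal C=\{v\in X:\|v\|_*\le L\}$,
$$0\le\mathcal N(v)\le\big(A+C_L(\mu^{\gamma+q}+\mu^{p^*-p})\big)\langle x\rangle^{-N-\eta},$$
with $A$ independent of $L$ and $\lambda$. Choose $L$ so that $\mathcal S_{A+1}\subset\mathcal C$.

For small $\lambda$, the map $(-\Delta_p)^{-1}\mathcal N:\mathcal C\to\mathcal C$ is continuous and compact. Schauder's theorem gives a fixed point $v$. On $\{v<\underline v\}$ we have $-\Delta_pv\ge c_1w\underline v^{-\gamma}\ge-\Delta_p\underline v$, so $v\ge\underline v$. Thus $\mu v$ solves $(P_\lambda)$, which proves part 1.

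### 4.2 The second solution

The function $g=wf$ satisfies the growth hypothesis of Theorem B. A solution given by that theorem stays away from zero as $\lambda\to0$, so it differs from the small solution. It remains to find $\Omega$ with nonzero degree.

We view $V$ as a barycentre, as in Hersch's lemma:
$$V(z)=\int\mathbf n\Big(\frac{x-\xi}\delta\Big)\,wf(U_z,\nabla U_z)U_z\,dx,\qquad
\mathbf n(y)=\frac{ZU}{U}=\frac{(b|y|^{p'}-a,\ \nu|y|^{p'-2}y)}{1+|y|^{p'}}.$$
The map $\mathbf n$ is continuous and nowhere zero on $\mathbb R^N\cup\{\infty\}$, with $\mathbf n(\infty)=(b,0)$. We compare $V$ with
$$W(z)=\frac{\big(b(1+|\xi|^{p'})-a\delta^{p'},\ -\nu\delta|\xi|^{p'-2}\xi\big)}{1+\delta^{p'}+|\xi|^{p'}}.$$
The only zero of $W$ is $z_0=((b/a)^{1/p'},0)$. The linear homotopy from $W$ to $z_0-z$ has no other zero, so the index is $(-1)^{N+1}$. It therefore suffices to prove:

$(*)$ Outside a compact subset of $\mathbb H$, the segment $[V(z),W(z)]$ avoids $0$.

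Take a sequence $z$ leaving every compact subset of $\mathbb H$. Along a subsequence,
$$\mathbf n\big((x-\xi)/\delta\big)-W(z)\to0\quad\text{for a.e. }x.\tag{2}$$
Indeed, if $z\to(0,\xi_0)$, both terms tend to $(b,0)$ for $x\ne\xi_0$. If $|z|\to\infty$ and $-\xi/\delta\to y_0\in\mathbb R^N\cup\{\infty\}$, both tend to $\mathbf n(y_0)$. In particular, $|W(z)|$ stays bounded away from zero.

Put $\rho=1+\delta+|\xi|$ and $d=\delta+|x-\xi|$. Then
$$U_z\asymp\delta^bd^{-\nu}\le d^{-a},\qquad|\nabla U_z|\le CU_z/d.$$
Integrating over a fixed ball on which $\int w>0$ gives
$$I_z:=\int wf(U_z,\nabla U_z)U_z\ge c(\delta^b\rho^{-\nu})^{1-\gamma}.$$
Hence $\pi_z=f(U_z,\nabla U_z)U_z/I_z$, a probability density with respect to $w\,dx$, satisfies
$$\pi_z\le C(\rho/d)^{\nu(1-\gamma)}\big(1+d^{-a(q+\gamma)-q}\big)\le C\big(1+(\rho/d)^k\big),\tag{3}$$
where $k=b(1-\gamma)+a+q(a+1)$. **The condition $q<q_*$ is exactly $k<N$.**

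*Proof of part 2.* For $0<j<N$, the integral $\int w(\rho/d)^j$ is bounded uniformly in $z$. This is clear on $\{d\ge\rho/4\}$, and also when $\rho\le4$. If $\rho>4$ and $d<\rho/4$, then $|x|\ge\rho-1-d\ge\rho/2$, so this region contributes at most $C\rho^{N-l}$.

By (3), $\pi_z$ is thus bounded in $L^s(w\,dx)$ for some $s>1$. Hölder's inequality, (2) and dominated convergence give $V(z)/I_z-W(z)\to0$. This proves $(*)$.

*Proof of part 4.* If $\delta/\rho$ is bounded below, then (3) bounds $\pi_z$ uniformly and the same argument applies. Otherwise we may assume $\delta/\langle\xi\rangle\to0$. Then the first component $W_0(z)$ is eventually positive, and it suffices to show the same for $V_0(z)$.

The number $V_0(z)$ is a nontrivial nonnegative combination of the integrals
$$\int\frac{w(\xi+\delta y)}{w(\xi)}\,\varphi(y)n_0(y)\,dy,\qquad\varphi=U^{1-\gamma}\ \text{ or }\ \varphi=|\nabla U|^qU.$$
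The quotient tends to $1$ locally uniformly, and $n_0>0$ outside a ball. By Fatou's lemma, it suffices to show that $\int\varphi n_0\in(0,\infty]$.

With $t=|y|^{p'}$, this integral is a positive multiple of
$$\int_0^\infty t^{\alpha-1}(1+t)^{-\beta}\Big(\frac{p't}{1+t}-1\Big)dt,$$
where $(\alpha,\beta)=(N/p',\,a(1-\gamma))$ or $(N/p'+q/p,\ a+q(a+1))$. If $\beta\le\alpha$, it equals $+\infty$. Otherwise it equals $\mathrm B(\alpha,\beta-\alpha)(p'\alpha/\beta-1)$, where $\mathrm B$ is Euler's Beta function. This is positive, since $\beta<N=p'\alpha$ in the first case and $\beta\le N<p'\alpha$ in the second. ∎

## 5. Uniqueness: part 3 of Theorem A

We construct a convection term that acts in the core of any bubble and unbalances the Pohozaev identity.

### 5.1 The example

Set
$$\sigma=\min\{a,\ b(1-\gamma),\ N-a\},\qquad q_0=\frac{N-a-\sigma}{a+1}=\max\{q^*,0\},\qquad\kappa=\Big(\frac a{2N}\Big)^{1/p}.$$
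We will choose $s_0\in(0,\kappa/4)$ small, then $M\ge1$ large, and finally $\lambda$ small. Let $\chi:\mathbb R^2\to[0,1]$ be smooth, supported in $[s_0,\infty)\times[s_0,\kappa]$, and equal to $1$ on $[2s_0,\infty)\times[2s_0,\kappa/2]$. Define
$$w=\langle x\rangle^{-l},\qquad l=N+\gamma\nu+1,$$
$$f=s^{-\gamma}+h,\qquad h(s,\zeta)=Ms^{(N-\sigma)/a-1}\chi\big(s,|\zeta|s^{-1-1/a}\big).$$

On the support of $h$, $|\zeta|$ is comparable to $s^{1+1/a}$ and is bounded below. So $h\le C|\zeta|^q$ for every $q\ge q_0$, and $(H_q)$ holds. Also,
$$h=0\ \text{ for }s\le s_0,\qquad f\le C_{s_0,M}\,s^{p^*-1}\ \text{ for }s\ge s_0.\tag{4}$$
Write $F(x,s,\zeta)=\lambda w(x)f(s,\zeta)+s^{p^*-1}$. Differentiating in $s$ gives:

**(M)** If $s_1\le s_0$ and $(p^*-p)s_1^{p^*-1+\gamma}\le(p-1+\gamma)\lambda w(x)$, then $F(x,s,\zeta)/s^{p-1}$ is independent of $\zeta$ and strictly decreasing for $s\in(0,s_1]$.

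Since $\nu(p^*-1)>N+1$, we can fix $\nu_1\in(a,\nu)$ with
$$\nu_1(p^*-1)>N,\qquad\nu_1(p^*-1+\gamma)>l.\tag{5}$$

Let $u$ be any solution. Since $U^{p^*-1+\gamma}\le Cw$, the function $\underline u=c\mu U$ satisfies $-\Delta_p\underline u\le\lambda w\underline u^{-\gamma}$ for small $c$. Testing with $(\underline u-u-\varepsilon)_+$ and letting $\varepsilon\to0$ gives
$$u\ge c\mu\langle x\rangle^{-\nu},\qquad c=c(N,p,\gamma)>0.\tag{6}$$

### 5.2 Behaviour at infinity

In this subsection and the next, constants may depend on $u$ and on all parameters. By (4) and (6),
$$0\le-\Delta_pu\le Cu^{p^*-1}+C\langle x\rangle^{-N-1}.\tag{7}$$

*First, $u=o(|x|^{-a})$.* We use the standard point-selection argument. Suppose $|x_n|^au(x_n)\ge c>0$ with $|x_n|\to\infty$. Let $O_n=B(x_n,|x_n|/2)$ and $d_n=\operatorname{dist}(\cdot,\partial O_n)$. Let $y_n$ maximize $d_n^au$ in $O_n$, and define $\rho_n$ by $\rho_n^au(y_n)=4^{-a}c$. Then $\rho_n\le d_n(y_n)/2$, so $u\le2^au(y_n)$ on $B(y_n,\rho_n)$.

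The functions $\rho_n^au(y_n+\rho_n\cdot)$ are bounded on $B_1$, have bounded $p$-Laplacians by (7), and equal $4^{-a}c$ at $0$. By (T2), $\int_{O_n}u^{p^*}$ is bounded away from zero. This contradicts $u\in L^{p^*}$.

*Second, $\|u\|_*<\infty$.* For radial functions,
$$\Delta_p\phi=(p-1)|\phi'|^{p-2}\Big(\phi''+\frac{\nu+1}r\phi'\Big).$$
Hence $\phi=Ar^{-\nu_1}+\varepsilon r^{-a}$ satisfies $-\Delta_p\phi\ge c_0\phi^{p-1}r^{-p}$, with $c_0>0$ independent of $A,\varepsilon>0$. By the first step, we can fix $R\ge1$ so that the term $Cu^{p^*-1}$ in (7) is at most $\frac{c_0}2u^{p-1}r^{-p}$ for $r\ge R$.

Take $A$ large, so that in particular $u<Ar^{-\nu_1}$ on $\partial B_R$. If $\theta=\sup_{r\ge R}u/\phi>1$, Lemma 2 applies to $u$ and $\theta\phi$. At the resulting contact point,
$$\tfrac{c_0}2A^{p-1}r^{-N}\le\tfrac{c_0}2u^{p-1}r^{-p}\le Cr^{-N-1},$$
which is false for large $A$, independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $u\le Ar^{-\nu_1}$ for $r\ge R$. By (5) and (7), Lemma 1(a) now applies for some $\eta>0$.

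*Third, $|x|^\nu u(x)$ has a positive limit.* Let $A_\infty\in(0,\infty)$ be its upper limit, attained along $x_n$. A subsequence of $|x_n|^\nu u(|x_n|\,\cdot)$ converges in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ to a $p$-harmonic function. This limit lies below $A_\infty|x|^{-\nu}$ and touches it.

Near a contact point, both gradients are close to the same nonzero vector, so the difference solves a linear uniformly elliptic equation. By the strong maximum principle and connectedness, the two functions coincide. Thus $|x|^\nu u\to A_\infty$ uniformly on the spheres $|x|=|x_n|$. Comparison with $(A_\infty-\varepsilon)|x|^{-\nu}$ outside one such sphere proves the assertion.

### 5.3 Every solution is radial

We use a multiplicative form of the Alexandrov–Serrin moving plane method. Fix a unit vector $e$. For $t>0$, let $x^t$ be the reflection of $x$ in $\{x\cdot e=t\}$, and set
$$u_t(x)=u(x^t),\qquad\theta(t)=\sup_{x\cdot e>t}u/u_t\ge1.$$
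By §5.2, $u/u_t\to1$ at infinity, locally uniformly in $t$. So $\theta$ is continuous.

Suppose $\theta=\theta(t)>1$. Lemma 2 gives a maximum point $x$ of $u/u_t$, with $x\cdot e>t$, at which
$$F(x,u,\nabla u)\ge\theta^{p-1}F(x^t,u/\theta,\nabla u/\theta).\tag{8}$$
Here $u$ and $\nabla u$ are evaluated at $x$. We used $\nabla u=\theta\nabla u_t$ there, and the fact that $F$ depends on $\zeta$ only through $|\zeta|$.

Since $u^{p^*-1+\gamma}=o(w)$, property (M) applies with $s_1=u(x)$ for large $|x|$. As $w(x^t)>w(x)$, inequality (8) is then impossible. So $x$ lies in a ball independent of $t$. In particular, $\theta(t)=1$ for large $t$.

If $\theta\not\equiv1$, continuity gives $t_n\to t_*>0$ with $1<\theta_n:=\theta(t_n)\to1$. Let $x_n$ be the corresponding points and $d_n=x_n\cdot e-t_n>0$. Since $|x_n|^2-|x_n^{t_n}|^2=4t_nd_n$, we have $w(x_n^{t_n})-w(x_n)\ge cd_n$. Because $F$ is locally Lipschitz, (8) gives
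$$d_n\le C(\theta_n-1)\to0.$$
On the other hand, $u/u_{t_n}$ equals $1$ on the plane and has zero gradient at $x_n$. The gradients of these quotients are locally equicontinuous, so $\theta_n-1=o(d_n)$. This is a contradiction.

Hence $\theta\equiv1$. Letting $t\to0$ for every $e$ shows that $u$ is radial.

### 5.4 Radial identities

From now on, $c$ and $C$ depend **only on $N,p,\gamma$**. By (4), we may take $\lambda\le1$ so small that $\lambda h\le s^{p^*-1}$. We have $u'<0$ for $r>0$, and
$$m(r):=r^{N-1}|u'|^{p-1}=\int_0^rt^{N-1}F\,dt.$$
Introduce the scale-invariant quantities
$$v=r^au,\qquad y=\frac{r|u'|}u,\qquad Q=\frac{r^Nu^{p^*-1}}m,\qquad\omega=|u'|u^{-1-1/a}.$$
They satisfy
$$mu=v^py^{p-1}=\frac{v^{p^*}}Q,\qquad\omega^p=\frac yQ,\qquad\omega^{p-1}=\frac{v^{1/a}}Q.\tag{9}$$
Since $u$ decreases, $Q\le N$. Since $r^{\nu+1}|u'|$ increases and $u(\infty)=0$, we have $y<\nu$. Hence $v\le C$. By (9) and the choice of $\kappa$,
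$$h\ne0\quad\Longrightarrow\quad y\le a/2.\tag{10}$$

The Pohozaev identity reads
$$D(r):=\int_0^rt^{N-1}wfu\,(a-y)\,dt=\frac{mu}{\lambda p^*}\Big[N\Big(1-\frac y\nu\Big)-Q\Big].\tag{11}$$
To verify it, differentiate $amu-m^{p'}r^{-\nu}/p'-r^Nu^{p^*}/p^*$, which is $\lambda$ times the right-hand side. It follows that
$$D(\infty)=0,\qquad\lambda D\le amu,\qquad|D|\le CM.\tag{12}$$
The first statement uses §5.2. The last uses $fu\le Ct^{-a(1-\gamma)}+CMt^{\sigma-N}$. Direct differentiation also gives
$$\frac{ry'}y=\frac Q{p-1}\big(1+\lambda wfu^{1-p^*}\big)-\nu+y.\tag{13}$$

### 5.5 Every solution satisfies $u(0)\le C\mu$

Fix $R>2$ such that
$$b\int_R^\infty t^{N-1}w\,dt<\frac a2\int_1^2t^{N-1}w\,dt.\tag{14}$$
Let $J=\{r\in(0,R]:y(r)\ge a/2\}$. This set is compact, since $y(0+)=0$. Put $\delta(r)=m(r)^{1/a}$.

Let $r\in J$ and $\delta=\delta(r)$. Then $u(r)\le C\delta^br^{-\nu}$, and $|u'(t)|\le\delta^bt^{-\nu-1}$ for $t\le r$. Since $\sigma\le b(1-\gamma)$, we obtain for $t\le r$
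$$v(t)\le C\min\{1,(\delta/t)^b\},\qquad u(t)^{1-\gamma}\le C\delta^\sigma t^{-a(1-\gamma)-\sigma}.\tag{15}$$
As $a(1-\gamma)+\sigma<N$, (10) and (15) give
$$D(r)\ge\frac a2\int_0^rt^{N-1}whu\,dt-C\delta(r)^\sigma\qquad(r\in J).\tag{16}$$

Say that $r\in J$ has

- *type I* if $\int_0^rt^{N-1}u^{p^*-1}dt\ge m(r)/4$;
- *type II* if $\lambda\int_0^rt^{N-1}wu^{-\gamma}dt\ge m(r)/2$.

Both conditions are closed. Every point of $J$ has at least one type, because $\lambda wh\le u^{p^*-1}$. At a point of type II,
$$r^{N-p}u(r)^{p-1}\asymp m(r)\le C\lambda r^Nu(r)^{-\gamma},$$
and therefore
$$u(r)\le C\mu,\qquad m(r)\le C\mu^{p-1}.\tag{17}$$

**Claim 1.** For suitable $s_0$, all large $M$, and then all small $\lambda$, every point $r$ of type I satisfies $D(r)\ge cM\delta(r)^\sigma$.

*Proof.* With $\delta=\delta(r)$, we have $\int_0^rt^{a-1}v^{p^*-1}dt\ge\delta^a/4$. By (15) and $b(p^*-1)>a$, the ranges $t<c\delta$ and $t>C\delta$ together contribute at most $\delta^a/8$. So there is $t_1\in[c\delta,r]$ with $v(t_1)\ge c$. It follows that $Q(t_1)\ge c$ and $u(t_1)\ge cR^{-a}$. We require $2s_0\le cR^{-a}$.

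Let $L>2$ and $I=[t_1/L,t_1]$. On $I$ we have $u\ge2s_0$ and $v\ge cL^{-a}$, so $mu\ge cL^{-N}$ by (9). Thus (4) and (11)–(13) give
$$Q=N(1-y/\nu)+o(1),\qquad ty'/y=p'(1-y/\nu)+o(1)\quad\text{on }I.$$
The errors tend to zero as $\lambda\to0$ with $L,s_0,M$ fixed, uniformly in $u$ and $r$.

In particular, $1-y(t_1)/\nu\ge c_3$ for some $c_3=c_3(N,p,\gamma)>0$. Wherever $1-y/\nu\ge c_3$ in $I$, we have $ty'/y\ge c_3$ and $Q\ge c_3$. The inequality $1-y/\nu\ge c_3$ therefore persists as $t$ decreases. Hence
$$\omega^p=y/Q\le C(t/t_1)^{c_3}\quad\text{on }I.$$

Fix $L=L(N,p,\gamma)$ so that $\omega\le\kappa/2$ on $I'=[t_1/L,2t_1/L]$. By (9), $\omega^{p-1}\ge c/L$ there. Now fix $s_0=s_0(N,p,\gamma)$ so that also $\omega\ge2s_0$ on $I'$.

Then $\chi=1$ and $hu\ge cMt^{\sigma-N}$ on $I'$. By (16), $D(r)\ge(cM-C)\delta^\sigma$. ∎

**Claim 2.** For large $M$, the set $J$ is nonempty and its maximum is not of type I.

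*Proof.* Suppose otherwise. Let $r_1=\max J$, with $r_1=0$ if $J$ is empty. Then $D(r_1)\ge0$. We have $a-y\ge a/2$ on $(r_1,R]$, while $a-y\ge-b$ and $h(a-y)\ge0$ everywhere.

If $r_1\le1$, then (14) and the monotonicity of $u$ give $D(\infty)>0$. If $r_1>1$, then Claim 1 and (15) give
$$D(\infty)\ge D(r_1)-Cu(r_1)^{1-\gamma}\ge(cM-C)\delta(r_1)^\sigma>0.$$
Both cases contradict (12). ∎

Let $r_0$ be the largest point of type I, with $r_0=0$ if there is none. By Claim 2, $r_2=\inf(J\cap(r_0,R])$ is well defined. By closedness it has type II. On the possibly empty interval $(r_0,r_2)$ we have $y<a/2$. Define $\bar r\in[r_0,r_2]$ by
$$m(\bar r)=\min\{2m(r_0),m(r_2)\}.$$

**Claim 3.** $u(\bar r)\le C\mu$.

*Proof.* If $\bar r=r_2$, use (17). Otherwise let $\bar r<r<r_2$. The function $v$ increases on $(r_0,r_2)$, and $\lambda u(r)^{-\gamma}\le Cu(r)^{p-1}$ by (6). So
$$m(r)\le2\big(m(r)-m(r_0)\big)\le Cr^av(r)^{p^*-1}+Cr^Nu(r)^{p-1}.$$
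Divide by $r^av^{p-1}=r^{N-p}u^{p-1}$, and use $v(r)\le v(r_2)(r/r_2)^{a/2}$. This gives
$$y(r)^{p-1}\le C\big(v(r)^{p/a}+r^p\big)\le C(r/r_2)^{p/2}.$$
Therefore $\log\big(u(\bar r)/u(r_2)\big)=\int_{\bar r}^{r_2}y\,dr/r\le C$. Now use (17). ∎

Suppose $r_0>0$. Since $D$ is nondecreasing on $[r_0,r_2]$, Claims 1 and 3 and (12) give
$$cM\lambda\,m(r_0)^{\sigma/a}\le\lambda D(\bar r)\le C\mu\,m(r_0).$$
We have $m(r_0)\le m(r_2)\le C\mu^{p-1}$. Using first $\sigma\le a$ and then $\sigma\le b(1-\gamma)$, we get
$$M\le C\lambda^{-1}\mu^{1+(p-1)(1-\sigma/a)}=C\mu^{1-\gamma-\sigma/b}\le C.$$
Fix $M$ larger than this constant and large enough for Claims 1 and 2. Then $r_0=\bar r=0$, and Claim 3 gives $u(0)\le C\mu$.

### 5.6 Conclusion

For small $\lambda$ we now have $u\le C\mu<s_0$. Thus $h=0$ along $u$, and $m(r)\ge c\mu^{p-1}$ for $r\ge1$. By $D(\infty)=0$ and (6),
$$\lambda|D(r)|\le C\lambda u(r)\int_r^\infty t^{N-1}wu^{-\gamma}dt\le C\mu^{p-1}u(r)/r.$$
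Identity (11) therefore yields
$$N(1-y/\nu)\le C\mu^{1-p}r^Nu^{p^*-1}+C/r\qquad(r\ge1).\tag{18}$$

Fix $R_1$ large, and then take $\lambda$ small. At $r=R_1$, the right side of (18) is at most $CR_1^N\mu^{p^*-p}+C/R_1<N(1-\nu_1/\nu)$. By (5), it decreases as long as $y>\nu_1$. Hence $y>\nu_1$ on $[R_1,\infty)$. Consequently
$$u\le C\mu\langle x\rangle^{-\nu_1},\qquad u^{p^*-1+\gamma}\le C\mu^{p^*-p}\lambda w.$$
So for small $\lambda$, property (M) holds with $s_1=u(x)$, for every $x$ and every solution $u$.

We finish with the Brezis–Oswald and Díaz–Saa argument. Two solutions $u_1,u_2$ are both comparable to $\langle x\rangle^{-\nu}$, so $(u_1^p-u_2^p)/u_i^{p-1}\in X$. Test the two equations with these functions and use Picone's inequality,
$$|\nabla u_i|^{p-2}\nabla u_i\cdot\nabla\big(u_j^p/u_i^{p-1}\big)\le|\nabla u_j|^p.$$
This gives
$$\int\Big(\frac{F(x,u_1,\nabla u_1)}{u_1^{p-1}}-\frac{F(x,u_2,\nabla u_2)}{u_2^{p-1}}\Big)(u_1^p-u_2^p)\,dx\ge0.$$
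By (M), $u_1=u_2$. Part 1 supplies existence, so Theorem A is proved. ∎

With the same weight and $h$ removed, part 4 gives two solutions. The loss of the second solution is therefore caused by the convection term.

## 6. An index-counting theorem for all p

For $p=2$, the following is the theorem of [4], a perturbative version of the Bahri–Coron criterion. When $p>(N+2)/2$, the criterion becomes nonlocal. Put $\tau=N/(p-1)>1$ and
$$\mathcal L=\Delta\ \text{ if }\tau\ge2,\qquad\mathcal L=-(-\Delta)^{\tau/2}\ \text{ if }\tau<2.$$

**Corollary C.** Let $K\in C^2(\mathbb R^N)$ be a Morse function, bounded together with its first two derivatives. Suppose that, for some $R$, we have $x\cdot\nabla K<0$ for $|x|\ge R$ and $\int_{B_R}x\cdot\nabla K<0$. Suppose also that $\mathcal LK\ne0$ at the critical points, and
$$\Sigma:=\sum_{\nabla K(\xi)=0,\ \mathcal LK(\xi)<0}\operatorname{sgn}\det D^2K(\xi)\ne(-1)^N.$$
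Then $-\Delta_pu=(1+\lambda K)u^{p^*-1}$ has a solution for all small $|\lambda|$.

*Proof.* We apply Theorem B to $g=Ks^{p^*-1}$, counting degrees as in [4]. Here $V=\delta\nabla\Gamma/p^*$, where
$$\Gamma(\delta,\xi)=\int K(\xi+\delta y)U(y)^{p^*}dy.$$
Since $\tau>1$, this defines a $C^1$ function on $\mathbb R^{N+1}$, even in $\delta$.

For $\delta>0$ we have $z\cdot\nabla\Gamma=\int(x\cdot\nabla K)U_z^{p^*}$. This is negative for large $|z|$, because $U_z/U_z(0)\to1$ uniformly on $B_R$. On $\delta=0$, $\Gamma$ is a positive multiple of $K$, so the same sign holds there. Thus $\nabla\Gamma$ has degree $(-1)^{N+1}$ on a large ball.

Let $k_\xi(t)$ be the $t$-derivative of the mean of $K$ over $\partial B_t(\xi)$. It equals $t/N$ times the mean of $\Delta K$ over $B_t(\xi)$, and $|k_\xi(t)|\le C\min\{t,1\}$. Moreover,
$$\partial_\delta\Gamma=c\int_0^\infty k_\xi(\delta s)\,\frac{s^N}{(1+s^{p'})^N}\,ds,$$
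and the last factor is bounded by, and asymptotic to, $s^{-\tau}$.

Let $(\delta,\xi)\to(0^+,\xi_0)$. Divide $\partial_\delta\Gamma$ by $\delta$, $\delta|\log\delta|$ or $\delta^{\tau-1}$, according as $\tau>2$, $\tau=2$ or $\tau<2$. In the first two cases, the limit is a positive multiple of $\Delta K(\xi_0)$. In the third it is $c\int_0^\infty k_{\xi_0}(t)t^{-\tau}dt$, which is a positive multiple of $\mathcal LK(\xi_0)$ by integration by parts.

Hence each critical point $\xi_0$ of $K$ gives an isolated zero $(0,\xi_0)$ of $\nabla\Gamma$. The linear homotopy to $(\mathcal LK(\xi_0)\delta,\nabla K(\xi))$ shows that its index is $\operatorname{sgn}\mathcal LK(\xi_0)\cdot\operatorname{sgn}\det D^2K(\xi_0)$. Since $\nabla K$ has total degree $(-1)^N$, these indices sum to $(-1)^N-2\Sigma$.

Let $\Omega\Subset\mathbb H$ be an open set containing all zeros with $\delta>0$. By evenness,
$$(-1)^{N+1}=2\deg(V,\Omega,0)+(-1)^N-2\Sigma.$$
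So $\deg(V,\Omega,0)=\Sigma-(-1)^N\ne0$. ∎

## References

1. L. Baldelli, U. Guarnotta, *Existence and regularity for a p-Laplacian problem in $\mathbb R^N$ with singular, convective, critical reaction*, arXiv (2024).
2. A. Ambrosetti, H. Brezis, G. Cerami, J. Funct. Anal. 122 (1994).
3. Y. Haitao, J. Differential Equations 189 (2003); N. Hirano, C. Saccon, N. Shioji, Adv. Differential Equations 9 (2004); J. Giacomoni, I. Schindler, P. Takáč, Ann. Sc. Norm. Super. Pisa 6 (2007).
4. A. Ambrosetti, J. García Azorero, I. Peral, J. Funct. Anal. 165 (1999).
5. L. Caffarelli, B. Gidas, J. Spruck, Comm. Pure Appl. Math. 42 (1989); L. Damascelli, S. Merchán, L. Montoro, B. Sciunzi, Adv. Math. 265 (2014); J. Vétois, J. Differential Equations 260 (2016); B. Sciunzi, Adv. Math. 291 (2016).
6. E. DiBenedetto, Nonlinear Anal. 7 (1983); P. Tolksdorf, J. Differential Equations 51 (1984).
7. F. Browder, Bull. Amer. Math. Soc. 9 (1983); I. Skrypnik, *Methods for Analysis of Nonlinear Elliptic Boundary Value Problems*, AMS (1994); D. Motreanu, V. Motreanu, N. Papageorgiou, *Topological and Variational Methods with Applications to Nonlinear Boundary Value Problems*, Springer (2014), Chapter 4.
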